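\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\oK{\otimes_K}
\def\1{_{(1)}}
\def\2{_{(2)}}
\def\3{_{(3)}}

\begin{document}

\title{Depth two Hopf subalgebras and their central tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Kadison's theorem that a depth two Hopf subalgebra $K$ of a semisimple Hopf algebra $H$ is normal. Depth two forces the tensors $a\1 \oK S(a\2)$ to commute with $K$, and this commutation rule rearranges to $y \oK 1 = 1 \oK y$ for $y = S(a\1)xa\2$, $x \in K$. A $K$-linear projection of $H$ onto $K$ then shows that $y \in K$. Beyond the Hopf algebra axioms we use only that $K$ is a Frobenius algebra, so the proof applies to a finite dimensional Hopf subalgebra of any Hopf algebra over any field.
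\end{abstract}
\maketitle

\section{Introduction}

Depth two came into algebra from subfactor theory. For a subring $B$ of a ring $A$ it asks that $A \otimes_B A$ be a direct summand of some $A^n$ as a $B$-$A$-bimodule, or as an $A$-$B$-bimodule \cite{KS}. In \cite[Kadison-K\"ulshammer]{KK} the depth two subgroups of a finite group, over the complex numbers, are shown to be the normal subgroups, and the same question is raised for Hopf subalgebras. The main theorem of \cite[Kadison]{K} answers it for a semisimple Hopf algebra $H$ over an algebraically closed field of characteristic zero: a depth two Hopf subalgebra $K$ is normal. The proof there passes through Markov traces and the weak Hopf algebra reconstructed in \cite{KN}. A shorter proof by characters and integrals is given in \cite[Burciu]{B}.

The simplest earlier proof known to us is that of \cite[Boltje-K\"ulshammer]{BK}, which needs no semisimplicity; its first step is reproduced in \cite[Prop.\ 1.4]{K2}. That step applies the counit to one tensorand of $H \oK H$ and obtains an inclusion between $HK^+$ and $K^+H$, where $K^+ = K \cap \ker \eps$. It remains to pass from these ideals to stability under the adjoint action. The standard route \cite[3.4.3, 3.4.4]{M} forms the quotient $H/HK^+$, identifies $K$ with its coinvariants by means of the Galois map and faithful flatness, and shows that the coinvariants are stable; faithful flatness is supplied by the Nichols-Zoeller theorem \cite{NZ}. Ng \cite{Ng} has extended this normality criterion to finite dimensional Hopf subalgebras of arbitrary Hopf algebras. The statement of Theorem~\ref{th-main} below is therefore essentially contained in \cite{BK} and \cite{Ng} together, and our contribution is its proof.

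This proof is a computation of a few lines inside $H \oK H$. It uses no quotient, coinvariants, Galois isomorphism, flatness or freeness, and it quotes no criterion for normality. Its one outside ingredient is the Larson-Sweedler theorem that a finite dimensional Hopf algebra is a Frobenius algebra. We keep from \cite{BK} the idea of applying the counit to a tensorand. The tensors $a\1 \oK S(a\2)$ that we work with are known from Hopf-Galois theory, where they are values of the translation map and commute with the base algebra \cite{Sch}. The shortcut is to obtain this commutation from depth two alone, and to read normality off from it.

In section~2 we fix notation and recall how to recognize elements of $K$ in $H \oK H$. In section~3 we recall depth two and look at the case of groups, which is the model for the argument. The theorem is proven in section~4.

\section{Hopf subalgebras}

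The ground field $k$ is arbitrary. Let $H$ be a Hopf algebra with counit $\eps$, antipode $S$ and coproduct $a \mapsto a\1 \otimes a\2$, and let $K$ be a finite dimensional Hopf subalgebra. This covers every Hopf subalgebra of a semisimple Hopf algebra, since the latter is finite dimensional \cite{Sw}.

The Larson-Sweedler theorem \cite{LS}, \cite[2.1.3]{M} says that $K$ has bijective antipode and is a Frobenius algebra: there is $\lambda \in K^*$ such that the form $(x,z) \mapsto \lambda(xz)$ on $K$ is nondegenerate. The next lemma is a standard consequence, valid for a Frobenius subalgebra of any algebra; compare the proof of \cite[Cor.\ 1.4]{Sk}.

\begin{lemma}
\label{lem-proj}
If $y \in H$ satisfies $y \oK 1 = 1 \oK y$ in $H \oK H$, then $y \in K$.
\end{lemma}
\begin{proof}
Extend $\lambda$ linearly to $H$. For $a \in H$, let $E(a)$ be the unique element of $K$ with $\lambda(E(a)z) = \lambda(az)$ for all $z \in K$. By uniqueness $E$ is linear, $E(1) = 1$ and $E(ax) = E(a)x$ for $x \in K$. Hence $a \oK b \mapsto E(a)b$ is well-defined. Applying it to the hypothesis gives $y = E(y) \in K$.
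\end{proof}

\subsection{Normality}
\label{sub-normal}
Call $K$ \textit{right normal} if $S(a\1)xa\2 \in K$ for all $a \in H$ and $x \in K$, \textit{left normal} if $a\1 x S(a\2) \in K$ for all such $a$ and $x$, and \textit{normal} if both conditions hold. If $H$ is finite dimensional the two conditions are equivalent, because $S$ is bijective on $H$ and on $K$, and
$$ S(a\1 x S(a\2)) = S(b\1)S(x)b\2 \quad \mbox{for } b = S(a). $$
A normal $K$ satisfies $HK^+ = K^+H$, as one sees from $xa = a\1(S(a\2)xa\3)$ and $ax = (a\1 x S(a\2))a\3$. We do not use the converse.

\section{Depth two extensions}

The extension $H \mid K$ is \textit{left depth two} if $H \oK H$ is isomorphic to a direct summand of some $H^n$ as a $K$-$H$-bimodule. It is \textit{right depth two} if the same holds for $H$-$K$-bimodules, that is, if $H^{\rm op} \mid K^{\rm op}$ is left depth two. It is \textit{depth two} if it is both.

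In the left case there is a $K$-$H$-bimodule epimorphism $H^n \to H \oK H$. The standard basis vectors of $H^n$ commute with $K$, so their images $t_1, \ldots, t_n$ satisfy
\begin{equation}
\label{eq: d2}
H \oK H = \sum_{i=1}^n t_i H, \qquad xt_i = t_i x \quad (x \in K).
\end{equation}
This is all that we need of depth two.

\begin{exa}
Let $H = k[G]$ and $K = k[N]$ for a subgroup $N$ of a finite group $G$. Let $g \in G$ and $x \in N$. The tensor $g \oK g^{-1}$ commutes with $x$ when
$$ xg \oK g^{-1} = g \oK g^{-1}x. $$
Multiplying by $g^{-1}$ on the left and by $g$ on the right turns this into
$$ g^{-1}xg \oK 1 = 1 \oK g^{-1}xg, $$
which says that $g^{-1}xg \in N$. Thus $N$ is normal exactly when all the tensors $g \oK g^{-1}$ commute with $K$.
\end{exa}

\section{Depth two Hopf subalgebras are normal}

\begin{theorem}
\label{th-main}
Let $K$ be a finite dimensional Hopf subalgebra of a Hopf algebra $H$ over a field. If $H \mid K$ is left (respectively, right) depth two, then $K$ is right (respectively, left) normal. In particular, a depth two Hopf subalgebra of a semisimple Hopf algebra is normal.
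\end{theorem}
\begin{proof}
Suppose $H \mid K$ is left depth two. Let $a \in H$ and $x \in K$, and put
$$ \tau(a) = a\1 \oK S(a\2). $$
We have $\tau(ax) = a\1 x\1 \oK S(x\2)S(a\2) = \eps(x)\tau(a)$, so $F(a \oK b) = \tau(a)\eps(b)$ is a well-defined linear map on $H \oK H$. It satisfies $F(tb) = F(t)\eps(b)$ for all $t \in H \oK H$ and $b \in H$. By eq.~(\ref{eq: d2}) we may write $a \oK 1 = \sum_i t_i b_i$, and then $xa \oK 1 = \sum_i t_i x b_i$. Applying $F$ to these two equations gives $\tau(xa) = \eps(x)\tau(a)$. It follows that $\tau(a)$ commutes with $K$:
\begin{equation}
\label{eq: central}
x\tau(a) = x\1 a\1 \oK S(a\2)S(x\2)x\3 = \tau(x\1 a)x\2 = \tau(a)x.
\end{equation}
Now let $y = S(a\1)xa\2$. The antipode axioms give $\tau(a\1)a\2 = a \oK 1$ and $S(a\1)\tau(a\2) = 1 \oK S(a)$, so by eq.~(\ref{eq: central})
\begin{equation}
\label{eq: conj}
y \oK 1 = S(a\1)\, x\, \tau(a\2)\, a\3 = S(a\1)\, \tau(a\2)\, x\, a\3 = 1 \oK y.
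\end{equation}
Hence $y \in K$ by Lemma~\ref{lem-proj}, and $K$ is right normal.

If $H \mid K$ is right depth two, apply this result to the Hopf algebra $H^{\rm op,cop}$. Its antipode is again $S$, and its right adjoint action is $x \mapsto a\1 x S(a\2)$.
\end{proof}

\begin{remark}
The dimension of $K$ enters only through Lemma~\ref{lem-proj}. For an arbitrary Hopf subalgebra, left depth two still implies eq.~(\ref{eq: conj}), and so it implies right normality whenever $K$ is a direct summand of the right $K$-module $H$. This splitting is much weaker than freeness: it holds for every finite dimensional $K$, although $H$ need not even be flat over such a $K$ \cite[Theorem 0.1]{Sk}.
\end{remark}

Together with the known converse \cite[Prop.\ 3.4]{KK}, whose proof we recall, the theorem gives the characterization in \cite{K} in the finite dimensional form of \cite{BK}.

\begin{cor}
For a Hopf subalgebra $K$ of a finite dimensional Hopf algebra $H$, the conditions left depth two, right depth two and normal are equivalent.
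\end{cor}
\begin{proof}
Either depth two condition implies normality, by Theorem~\ref{th-main} and subsection~\ref{sub-normal}. Conversely, let $K$ be normal and put $Q = H/HK^+$. The map
$$ H \oK H \longrightarrow Q \otimes H, \qquad a \oK b \longmapsto \overline{a\1} \otimes a\2 b, $$
is right $H$-linear with inverse $\overline{a} \otimes b \mapsto \tau(a)b$. Since $K^+H = HK^+$, it sends $xa \oK b$ to $\overline{a\1} \otimes xa\2 b$ for $x \in K$. Thus $H \oK H \cong H^{\dim Q}$ as $K$-$H$-bimodules, which is left depth two. Right depth two follows on passing to $H^{\rm op,cop}$.
\end{proof}

\end{document}
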